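\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\underline{{\em Step #1} (#2):}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Quantitative rearrangement inequalities]
{Quantitative rearrangement inequalities:\\ optimal stability for periodic Gagliardo seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

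\begin{abstract}
We prove quantitative versions, with optimal exponents, of the P\'olya-Szeg\H o inequalities of Csat\'o and Mas for the periodic Gagliardo seminorm. For both the periodic and the cylindrical rearrangement, and for all $0<s<1$ and $1<p<+\infty$, the relative deficit raised to the power $s/(n+sp+2)$ controls the local $L^p$ distance from a function to the translates of its rearrangement, up to sign. No assumption is made on regularity, boundedness, or support.

We also find the optimal exponent for $p=1$, where we remove a continuity assumption from the known description of the cases of equality, and the optimal $L^p$ exponent for the Schwarz rearrangement in $\R^n$. The proofs rest on quantitative Riesz inequalities for two sets of unrelated sizes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stability of the periodic Gagliardo seminorm under rearrangements}

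We determine how close a function must be to its rearrangement when the two have almost the same periodic Gagliardo seminorm. Functions of $x=(x_1,x')\in\R\times\R^{n-1}$ with period $2\pi$ in $x_1$ will be regarded as functions on $\Omega:=\T\times\R^{n-1}$, where $\T:=\R/2\pi\Z$. For $0<s<1$ and $1\leq p<+\infty$ the seminorm is given by
\begin{equation}\label{eq:seminorm}
 [u]^p:=\int_\Omega dx\int_\Omega dy\,|u(x)-u(y)|^pK(x-y),
 \qquad K(x):=\sum_{j\in\Z}|x+2\pi je_1|^{-n-sp}.
\end{equation}
The \emph{periodic rearrangement} replaces $|u(\cdot,x')|$, for each $x'$, by its symmetric decreasing rearrangement on $X:=\T$. The \emph{cylindrical rearrangement}, defined for $n\geq2$, does the same to $|u(x_1,\cdot)|$ on $X:=\R^{n-1}$. We write $u^\star$ for either of them, and $u_a:=u(\cdot+a)$ for the translate of $u$ by $a\in X$ in the rearranged variable. We call a measurable function $u$ \emph{admissible} if $[u]<+\infty$ and $u^\star$ is defined. The second condition only matters in the cylindrical case, where it means that $|\{|u(x_1,\cdot)|>t\}|<+\infty$ for all $t>0$ and a.e.\ $x_1$.

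The main theorem of Csat\'o and Mas \cite{CM} says that, for both rearrangements,
\[
 D(u):=[u]^p-[u^\star]^p\geq0.
\]
Special cases had been obtained by D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDDV} and by Cabr\'e, Csat\'o, and Mas \cite{CCM1,CCM2}. For $p>1$, \cite[Theorems 5.1 and 5.2]{CM} show moreover that $D(u)=0$ if and only if $u_a=\pm u^\star$ for some $a\in X$. For $p=1$ they describe the cases of equality among continuous functions, and the need for continuity is left open there.

Our main result makes this rigidity quantitative. For $R\geq1$ let $\Omega_R:=\T\times\{|x'|<R\}$, which is just $\T$ if $n=1$. Set
\[
 \delta(u):=\frac{D(u)}{[u]^p}\in[0,1],\qquad
 d_{p,R}(u):=\min_\pm\inf_{a\in X}\|u_a\pm u^\star\|_{L^p(\Omega_R)},
\]
with $\delta(u):=0$ if $[u]=0$.

\begin{theorem}\label{thm:main}
Let $0<s<1$, $1<p<+\infty$, and $R\geq1$. Consider the periodic rearrangement with $n\geq1$ or the cylindrical one with $n\geq2$. There is $C=C(n,s,p,R)$ such that every admissible $u$ satisfies
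\begin{equation}\label{eq:main}
 d_{p,R}(u)\leq C\,[u]\,\delta(u)^{\frac{s}{n+sp+2}}.
\end{equation}
If $u^\star$ vanishes outside $\Omega_R$, the norm in $d_{p,R}(u)$ can be taken over all of $\Omega$.

For each of the two rearrangements and all $n,s,p,R$, the exponent in \eqref{eq:main} cannot be replaced by a larger one.
\end{theorem}

Some localization in $x'$ is unavoidable; see Remark \ref{rem:local}. When $p=1$, different superlevel sets of an extremal function may have different centers, so we measure the distance level by level.

\begin{theorem}\label{thm:p1}
Let $p=1$, keep the other assumptions of Theorem \ref{thm:main}, and write $u^t:=\chi_{\{u>t\}}-\chi_{\{u<-t\}}$. There is $C=C(n,s,R)$ such that every admissible $u$ satisfies
\begin{equation}\label{eq:p1}
 \int_0^{+\infty}dt\,d_{1,R}(u^t)\leq C\,[u]\,\delta(u)^\theta,\qquad
 \theta:=\begin{cases}\dfrac{s}{n+s+2}&\text{if }n\geq2,\\[2mm] 1&\text{if }n=1,\end{cases}
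\end{equation}
and $\theta$ cannot be replaced by a larger exponent. Moreover, $D(u)=0$ if and only if $u$ does not change sign and, for a.e.\ $t>0$, the set $\{|u|>t\}$ agrees up to a null set with a translate of $\{u^\star>t\}$ by an element of $X$.
\end{theorem}

In particular, the continuity hypothesis in \cite{CM} can be dropped.

We know of no earlier stability estimate for these two inequalities, so we compare with the nonperiodic theory. The classical P\'olya-Szeg\H o inequality was made quantitative by Cianchi, Esposito, Fusco, and Trombetti \cite{CEFT}. Their estimate necessarily involves the size of the set where the gradient is small. Barchiesi, Capriani, Fusco, and Pisante \cite{BCFP} treated the Steiner and Schwarz rearrangements of log-concave functions. For the Gagliardo seminorm in $\R^n$ and the Schwarz rearrangement, the inequality is due to Almgren and Lieb \cite{AL} and the cases of equality to Frank and Seiringer \cite{FS}. Sharp stability for the fractional perimeter was proved in \cite{FFMMM}.

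The work closest to ours is the recent paper of Banerjee and Pramanik \cite{BP} on the Schwarz rearrangement. For $n\geq2$, $p>1$, and functions with $|\{u\neq0\}|<+\infty$, their Theorem 1.1 bounds the $L^1$ distance to the translates of the rearrangement by some positive power of the deficit. Other Lebesgue norms follow by interpolation. Our method gives the optimal power for the $L^p$ norm in that setting, and also covers $n=1$.

\begin{theorem}\label{thm:schwarz}
Let $n\geq1$, $0<s<1$, and $1<p<+\infty$. Let now $[u]$ be the Gagliardo seminorm in $\R^n$, $u^\star$ the Schwarz rearrangement of $|u|$, and $\delta(u)$ the corresponding relative deficit. Set
\[
 \sigma:=\min\{1,sp\},\qquad \gamma:=sp+2\sigma+\frac{n-\sigma}{p}.
\]
There is $C=C(n,s,p)$ such that every $u\in W^{s,p}(\R^n)$ with $|\{u\neq0\}|<+\infty$ satisfies
\[
 \min_\pm\inf_{a\in\R^n}\|u_a\pm u^\star\|_{L^p(\R^n)}\leq C\,|\{u\neq0\}|^{s/n}\,[u]\,\delta(u)^{s/\gamma}.
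\]
For all $n,s,p$, the exponent $s/\gamma$ cannot be replaced by a larger one.
\end{theorem}

The exponent in Theorem \ref{thm:main} is smaller than this one. The periodic and cylindrical rearrangements can keep two tiny bumps at distance of order one from each other, and misaligning them costs very little. The Schwarz rearrangement allows no such configuration.

\subsection{Quantitative Riesz inequalities for two sets}

The deficit is a superposition of deficits in the Riesz rearrangement inequality for pairs of sections of superlevel sets. Let $X$ be $\T$ or $\R^k$, let $|z|$ be the distance from $z\in X$ to $0$, and let $B_r:=\{|z|<r\}$. For $E\subset X$ of finite measure, $E^*=B_{r_E}$ is the centered ball of the same measure. Define
\begin{align*}
 \RR_g(E,F)&:=\int_{E^*}dz\int_{F^*}d\bar z\,g(z-\bar z)-\int_Edz\int_Fd\bar z\,g(z-\bar z),\\
 Z_\eps(F,a)&:=\big\{z\in(F-a)\triangle F^*:\ \big||z|-r_F\big|\geq\eps\big\}.
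\end{align*}
Thus $Z_\eps(F,a)$ is the part of the asymmetry of $F$ about $a$ that is visible at resolution $\eps$. In the next two results the center $a$ depends on $E$ alone, and the constants do not depend on the sizes of the sets.

\begin{theorem}\label{thm:circle}
For $E\subset\T$ let $m(E):=\min\{|E|,2\pi-|E|\}$. For every measurable $E\subset\T$ there is $a\in\T$ such that
\[
 \RR_{\cos}(E,F)\geq\frac{2}{\pi^3}\,m(E)\,\eps^2\,|Z_\eps(F,a)|
\]
for all measurable $F\subset\T$ and $0<\eps\leq1$.
\end{theorem}

In $\R^k$ the cosine is replaced by $\psi_\ell(z):=(4\ell^2-|z|^2)_+$. Sets which are too scattered to have a center must be treated separately.

\begin{theorem}\label{thm:euclid}
For $E\subset\R^k$ let $m(E):=\min\{|E|,1\}$. Given $R\geq1$, there are $\ell,c>0$, depending only on $k$ and $R$, and a partition of the sets of finite positive measure into three classes $\GG,\BB_1,\BB_2$ with the following properties.
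\begin{itemize}
\item[$(i)$] If $E$ and $F$ belong to the same class $\BB_i$, then $\RR_{\psi_\ell}(E,F)\geq c\,m(E)\,m(F)$.
\item[$(ii)$] If $E\in\GG$, there is $a\in\R^k$ such that
\[
 \RR_{\psi_\ell}(E,F)\geq c\,m(E)\,\eps^2\,|Z_\eps(F,a)\cap B_R|
\]
whenever $|E|\leq|F|<+\infty$ and $0<\eps\leq1$. If $r_F\leq R$, the intersection with $B_R$ can be omitted.
\end{itemize}
\end{theorem}

Stability in the Riesz inequality has been studied by Christ \cite{Christ}, Burchard and Chambers \cite{BC}, Carlen and Maggi \cite{CaMa}, Frank and Lieb \cite{FL}, and Fusco and Pratelli \cite{FP}, and on the sphere by O'Neill \cite{ON}. We do not use these results. We do borrow an idea from Yan and Yao \cite{YY}, who split off a quadratic part of the kernel and thereby reduce the stability of an interaction energy to that of a second moment. To make this work for two unbounded sets, we replace the barycenter by Huber's robust estimator of location \cite{Huber}.

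After the preliminaries of Section \ref{sec:prelim}, we prove Theorem \ref{thm:circle} in Section \ref{sec:circle} and Theorem \ref{thm:euclid} in Section \ref{sec:euclid}. Theorems \ref{thm:main} and \ref{thm:p1} are proved in Section \ref{sec:main}, and Theorem \ref{thm:schwarz} in Section \ref{sec:schwarz}.

\section{Some preliminaries on the deficit}\label{sec:prelim}

To treat the three rearrangements together, we write points as $x=(z,w)\in X\times Y$, where $z$ is the rearranged variable. The pair $(X,Y)$ is $(\T,\R^{n-1})$ in the periodic case, $(\R^{n-1},\T)$ in the cylindrical case, and $(\R^n,\R^0)$ in the Schwarz case. Here $\R^0$ is a point of unit mass, and in the Schwarz case $K(x):=|x|^{-n-sp}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,s,p,R$.

The Riesz inequality states that $\RR_{\chi_{B_r}}(E,F)\geq0$ for all $r>0$ and all sets $E,F$ of finite measure. See \cite[Theorem 3.7]{LL} for $\R^k$ and \cite{BT,FrLu} for $\T$. Let $g$ be radial, and nonincreasing and locally Lipschitz as a function of $r=|z|>0$. If $X=\R^k$, assume also that $g$ vanishes at infinity. For bounded $g$ the layer cake formula gives
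\[
 \RR_g(E,F)=\int_0^{\operatorname{diam}X}dr\,(-g'(r))\,\RR_{\chi_{B_r}}(E,F),
\]
and for unbounded $g$ we take this as the definition. In particular,
\begin{equation}\label{eq:monotone}
 -g_1'\geq-g_2'\geq0\quad\Longrightarrow\quad\RR_{g_1}\geq\RR_{g_2}\geq0.
\end{equation}

\begin{lemma}\label{lem:kernel}
For every $w\in Y$ the function $K(\cdot,w)$ is radial and nonincreasing. Moreover:
\begin{itemize}
\item[$(i)$] In the periodic case, $\RR_{K(\cdot,w)}\geq c\,\RR_{\cos}$ if $|w|\leq2R$.
\item[$(ii)$] In the cylindrical case, $\RR_{K(\cdot,w)}\geq c\,(1+\ell)^{-n-sp-2}\,\RR_{\psi_\ell}$ for all $w$ and $\ell>0$.
\item[$(iii)$] In the Schwarz case, $\RR_K\geq c\,\ell^{-n-sp-2}\,\RR_{\psi_\ell}$ for all $\ell>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $-\psi_\ell'(r)=2r\chi_{(0,2\ell)}(r)$, the cylindrical and Schwarz cases follow from \eqref{eq:monotone} by differentiating $K$. In the periodic case we use the Laplace transform, as in \cite{CCM1,CM}. With $\lambda=(n+sp)/2$,
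\[
 K(z,w)=\frac1{\Gamma(\lambda)}\int_0^{+\infty}dt\,t^{\lambda-1}e^{-|w|^2t}G_t(z),\qquad
 G_t(z):=\sum_{j\in\Z}e^{-(z+2\pi j)^2t}.
\]
Poisson summation and Jacobi's triple product formula give, with $q=e^{-1/(4t)}$,
\[
 G_t(z)=\frac1{\sqrt{4\pi t}}\prod_{j\geq1}(1-q^{2j})\big(1+2q^{2j-1}\cos z+q^{4j-2}\big).
\]
Every factor is positive and increasing in $\cos z$. Keeping only the derivative of the first one, we find $-G_t'(z)\geq c(t)\sin z$ on $(0,\pi)$, with $c(t)>0$. Now integrate in $t$ and use \eqref{eq:monotone}.
\end{proof}

For $u\geq0$ and $\xi=(t,w)\in(0,+\infty)\times Y$, put
\[
 E_\xi:=\{z\in X:\,u(z,w)>t\},\qquad r_\xi:=r_{E_\xi}.
\]
Then $u^\star(z,w)>t$ exactly when $|z|<r_\xi$. A second parameter will be written $\bar\xi=(\tau,\bar w)$. For the Schwarz rearrangement, the next identity appears in \cite{BP} as a refinement of the argument of \cite{AL}.

\begin{lemma}\label{lem:identity}
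If $p>1$ and $u\geq0$ is admissible, then
\[
 D(u)=p(p-1)\iint d\xi\,d\bar\xi\,|t-\tau|^{p-2}\,\RR_{K(\cdot,w-\bar w)}(E_\xi,E_{\bar\xi}).
\]
\end{lemma}

\begin{proof}
We have $(\alpha-\beta)_+^p=p(p-1)\iint_{\{\beta\leq\tau<t<\alpha\}}dt\,d\tau\,(t-\tau)^{p-2}$. Hence
\[
 [u]^p=2p(p-1)\iint_{\{\tau<t\}}d\xi\,d\bar\xi\,(t-\tau)^{p-2}\int_{E_\xi}dz\int_{X\setminus E_{\bar\xi}}d\bar z\,K(z-\bar z,w-\bar w).
\]
Write $K(\cdot,w-\bar w)$ as a superposition of the kernels $\chi_{B_r}$, plus a nonnegative constant if $X=\T$. For each of these kernels $g$ we have $\int_E\int_{X\setminus F}g=|E|\,\|g\|_{L^1}-\int_E\int_Fg$, and therefore
\[
 \int_E\int_{X\setminus F}g=\int_{E^*}\int_{X\setminus F^*}g+\RR_g(E,F).
\]
All three terms are nonnegative, so Tonelli's theorem and the symmetry in $\xi,\bar\xi$ finish the proof.
\end{proof}

The next lemma estimates what is lost by ignoring thin shells around the boundaries of the rearranged sets. Let $\NN_\eta$ be the set of points $(z,w)$ with $|z|<2n\eta$, together with those with $|z|>\pi-2n\eta$ if $X=\T$.

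\begin{lemma}\label{lem:shell}
Let $p>1$, let $u\geq0$ be admissible, and let $0<\eta\leq1/(4n)$. Then the function
\[
 \omega_\eta(z,w):=\big|\big\{t>0:\ \big||z|-r_{(t,w)}\big|<\eta\big\}\big|
\]
satisfies $\|\omega_\eta\|_{L^p((X\times Y)\setminus\NN_\eta)}\leq C\eta^s[u]$.
\end{lemma}

\begin{proof}
Let $k=\dim X$, $\rho=2\sqrt k\,\eta$, and $(z,w)\notin\NN_\eta$. Choose a coordinate with $|z_i|\geq|z|/\sqrt k$. Expanding the squares and using $|z|\geq2k\eta$, we see that one of the points $z\pm\rho e_i$ has norm at least $|z|+\eta$, and the other has norm at most $|z|-\eta$. Thus
\[
 \omega_\eta(z,w)\leq\sum_{i=1}^k|u^\star(z+\rho e_i,w)-u^\star(z-\rho e_i,w)|.
\]
It remains to use $[u^\star]\leq[u]$ and the bound $\|f(\cdot+e)-f\|_{L^p}\leq C|e|^s[f]$ for $|e|\leq1$. The latter follows by averaging $|f(x+e)-f(x)|^p\leq2^p(|f(x+e)-f(y)|^p+|f(y)-f(x)|^p)$ over $|y-x|<|e|$.
\end{proof}

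Finally, if $f_1f_2=0$, a pointwise comparison of the integrands gives
\begin{equation}\label{eq:disjoint}
 [f_1+f_2]^p=[f_1]^p+[f_2]^p+2\iint dx\,dy\,\big(|f_1(x)-f_2(y)|^p-|f_1(x)|^p-|f_2(y)|^p\big)K(x-y).
\end{equation}

\section{Riesz deficits under periodic rearrangement}\label{sec:circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Put $\rho_E:=\int_{E^*}dz\,\cos z=2\sin(m(E)/2)\geq2m(E)/\pi$. Write $\int_Edz\,e^{iz}=\beta e^{ia}$ with $\beta\geq0$. This defines $a$, which is arbitrary if $\beta=0$. By the bathtub principle, $\beta\leq\rho_E$ and $|\int_Fdz\,e^{iz}|\leq\rho_F$. Hence
\[
 H:=\rho_F-\int_Fdz\,\cos(z-a)=\int_{(F-a)\triangle F^*}dz\,|\cos z-\cos r_F|
\]
lies in $[0,2\rho_F]$, and
\[
 \RR_{\cos}(E,F)=\rho_E\rho_F-\beta(\rho_F-H)=(\rho_E-\beta)\rho_F+\beta H\geq\tfrac12\rho_EH.
\]
On $Z_\eps(F,a)$ we have $|\cos z-\cos r_F|\geq1-\cos\eps\geq2\eps^2/\pi^2$, and the result follows.
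\end{proof}

When $n=p=1$, the singularity of the kernel yields a linear estimate.

\begin{lemma}\label{lem:linear}
Let $n=p=1$. Every admissible $v:\T\to\{-1,0,1\}$ satisfies $d_{1,R}(v)\leq C\,D(v)$.
\end{lemma}

\begin{proof}
Let $E_\pm:=\{v=\pm1\}$, $E:=E_+\cup E_-$, $\alpha:=\inf_a|(E-a)\triangle E^*|$, and $\beta:=\min\{|E_+|,|E_-|\}$. Then $d_{1,R}(v)\leq\alpha+2\beta$.

To bound $\beta$, take adjacent arcs $I_\pm$ of lengths $|E_\pm|$. Since $[v]=[\chi_{E_+}]+[\chi_{E_-}]$,
\[
 D(v)\geq[\chi_{I_+}]+[\chi_{I_-}]-[\chi_{I_+\cup I_-}]=4\int_{I_+}dx\int_{I_-}dy\,K(x-y)\geq c\beta^{1-s}\geq c\beta.
\]

To bound $\alpha$, we may assume that $\ell:=\alpha/30>0$. Since $\alpha\leq2m(E)$, we have $2\ell\leq\min\{1,m(E)\}$. Put $\kappa:=(2\ell)^{-1}\chi_{B_\ell}$, $g:=\kappa*\kappa=(2\ell-|z|)_+/(4\ell^2)$, $f:=\chi_E*\kappa$, and
\[
 P(E):=\int_Edx\int_{\T\setminus E}dy\,g(x-y)=\int_\T f(1-f).
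\]
A direct computation gives $P(E^*)=2\ell/3$. We claim that $P(E)\geq11\ell/12$.

Suppose not. Since $|f'|\leq1/(2\ell)$, the coarea formula gives
\[
 P(E)\geq2\ell\int_{1/4}^{3/4}dt\,t(1-t)\,\#\{f=t\},\qquad\text{where }\int_{1/4}^{3/4}dt\,t(1-t)=\frac{11}{96}.
\]
So $\#\{f=t\}\leq3$ for some $t\in(1/4,3/4)$. Up to finitely many points, $\{f>t\}$ is then an arc, possibly empty or equal to $\T$. Using $g\geq\kappa/2$, we reach the contradiction
\[
 \alpha\leq2|E\triangle\{f>t\}|\leq8\int_\T|\chi_E-f|=16\int_Edx\int_{\T\setminus E}dy\,\kappa(x-y)\leq32P(E)<30\ell.
\]

Therefore $\RR_g(E,E)=P(E)-P(E^*)\geq\ell/4$. Pairing the terms $j$ and $-j-1$ in the series for $K$ shows that $-K'(r)\geq c\,r^{-2-s}$ on $(0,1)$. Hence $-K'\geq-c\,\ell^{-s}g'$. Lemma \ref{lem:identity} with the parameters $(s/2,2)$, which give the same kernel, now yields
\[
 D(v)\geq D(\chi_E)=2\RR_K(E,E)\geq c\,\ell^{1-s}\geq c\,\alpha.\qedhere
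\]
\end{proof}

\section{Riesz deficits under Schwarz rearrangement}\label{sec:euclid}

For $F\subset\R^k$ with $r_F\leq\ell$ and $b\in\R^k$, we consider the excess of the truncated second moment,
\begin{equation}\label{eq:H}
 H_\ell(F,b):=\int_Fdz\,\min\{|z-b|,\ell\}^2-\int_{F^*}dz\,|z|^2
 =\int_{(F-b)\triangle F^*}dz\,\big|\min\{|z|,\ell\}^2-r_F^2\big|.
\end{equation}
The second expression shows that
\begin{equation}\label{eq:HZ}
 H_\ell(F,b)\geq\eps\max\{\eps,r_F\}\,|Z_\eps(F,b)|\qquad\text{if }r_F+\eps\leq\ell.
\end{equation}

\begin{lemma}\label{lem:huber}
If $0<r_E\leq\ell$, there is a point $b=b_\ell(E)$ such that
\[
 \RR_{\psi_\ell}(E,F)\geq|F|\,H_\ell(E,b)+|E|\,H_\ell(F,b)\qquad\text{whenever }r_F\leq\ell.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection onto $\overline{B_\ell}$. The field $V(b):=\int_Edz\,\Pi(b-z)$ is continuous, and $V(b)\cdot b/|b|\to\ell|E|$ as $|b|\to+\infty$ by dominated convergence. By Brouwer's theorem its zeros form a nonempty compact set. Let $b$ be the first zero in the lexicographic order.

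We have $\psi_\ell(z)=4\ell^2-\min\{|z|,2\ell\}^2$ and $\min\{|z-\bar z|,2\ell\}\geq|\Pi(z-b)-\Pi(\bar z-b)|$. As $E^*,F^*\subset B_\ell$, it follows that
\[
 \RR_{\psi_\ell}(E,F)\geq\int_Edz\int_Fd\bar z\,|\Pi(z-b)-\Pi(\bar z-b)|^2-\int_{E^*}dz\int_{F^*}d\bar z\,|z-\bar z|^2.
\]
Expand both squares. The mixed terms vanish, because $V(b)=0$ and $E^*$ is centered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Let $\phi:=\psi_\kappa/\|\psi_\kappa\|_{L^1}$, with $\kappa$ so large that $R\,\|\nabla\phi\|_{L^1}\leq1/8$. Take $L>\max\{R,2\kappa\}$ with $(1-2\kappa/L)^k\geq7/8$, and put $\ell:=6L$. By \eqref{eq:monotone}, $\RR_{\psi_\ell}$ dominates both $\RR_{\psi_{2L}}$ and $c\,\RR_\phi$. We say that
\begin{align*}
 E\in\BB_1&\quad\text{if }r_E\leq L\text{ and }|E\cap B_{2L}(b_\ell(E))|\leq|E|/2,\\
 E\in\BB_2&\quad\text{if }r_E>L\text{ and }\chi_E*\phi\leq3/4\text{ in }\R^k,
\end{align*}
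and that $E\in\GG$ otherwise.

\step{1}{proof of $(i)$}
If $E,F\in\BB_1$, then $H_\ell(E,b_\ell(E))\geq4L^2|E|/2-L^2|E|$. Lemma \ref{lem:huber} gives $\RR_{\psi_\ell}(E,F)\geq L^2|E||F|$.

If $E,F\in\BB_2$, say with $|E|\leq|F|$, then $\int_E\chi_F*\phi\leq\frac34|E|$. On the other hand, $\chi_{F^*}*\phi=1$ on $B_{r_E-2\kappa}$, so $\int_{E^*}\chi_{F^*}*\phi\geq\frac78|E|$. Hence $\RR_\phi(E,F)\geq|E|/8$.

\step{2}{proof of $(ii)$ when $r_E\leq L$}
Take $a:=b_\ell(E)$. If $r_F\leq5L$, then Lemma \ref{lem:huber} and \eqref{eq:HZ} give $\RR_{\psi_\ell}(E,F)\geq|E|\,\eps^2|Z_\eps(F,a)|$. This also proves the last assertion of $(ii)$.

If $r_F>5L$, then $\chi_{E^*}*\psi_{2L}$ vanishes outside $F^*$. Since half of $E$ lies in $B_{2L}(a)$, we get
\[
 \RR_{\psi_{2L}}(E,F)=\int_{\R^k\setminus F}\chi_E*\psi_{2L}\geq\tfrac72L^2|E|\,|B_R(a)\setminus F|.
\]
This suffices, because $B_R\subset F^*$ implies $|Z_\eps(F,a)\cap B_R|\leq|B_R(a)\setminus F|$.

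\step{3}{proof of $(ii)$ when $r_E>L$}
Choose $a$ with $\chi_E*\phi(a)>3/4$. By the choice of $\kappa$, $\chi_E*\phi\geq5/8$ on $B_R(a)$. In contrast, $\chi_{E^*}*\phi\leq1/2$ outside the convex set $E^*$, hence outside $F^*$. The Riesz inequality for $E$ and $F\cup B_R(a)$ therefore gives
\[
 0\leq\RR_\phi\big(E,F\cup B_R(a)\big)\leq\RR_\phi(E,F)+\big(\tfrac12-\tfrac58\big)|B_R(a)\setminus F|.
\]
Again $B_R\subset F^*$, and we conclude as in Step 2.
\end{proof}

If $\chi_E(z)$ is jointly measurable in $z$ and a parameter, then $V(b)$ and $\chi_E*\phi(b)$ are measurable in the parameter and continuous in $b$. Thus $b_\ell(E)$ and the class of $E$ depend measurably on the parameter.

For Theorem \ref{thm:schwarz} we need a scale invariant variant. For $E\subset\R^n$ of finite positive measure, let $z_E$ be the point whose $i$-th coordinate is the smallest median of $z\mapsto z_i$ on $E$.

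\begin{lemma}\label{lem:median}
Let $K(z)=|z|^{-n-sp}$, let $E,F\subset\R^n$ have finite positive measure, and let $r:=\max\{r_E,r_F\}$. Then, for $0<\eta\leq r_E$,
\[
 \RR_K(E,F)\geq c\,r^{-n-sp-2}\,|F|\Big(|E|\min\{|z_E-z_F|,r\}^2+\eta\,r_E\,|Z_\eta(E,z_E)|\Big).
\]
\end{lemma}

\begin{proof}
Let $\ell:=2r$ and $b\in\R^n$, and put $d:=|b-z_E|$ and $H:=H_\ell(E,b)$. We claim that
\begin{equation}\label{eq:median}
 H\geq c\,|E|\min\{d,\ell\}^2\qquad\text{and}\qquad H\geq c\,\eta\,r_E\,|Z_\eta(E,z_E)|.
\end{equation}
The first bound applies to $F$ as well. The result then follows from Lemma \ref{lem:kernel}~$(iii)$, Lemma \ref{lem:huber}, and the triangle inequality.

Half of $E-b$ lies in a half-space at distance $d':=d/\sqrt n$ from the origin. If $d'\geq3r_E/2$, then \eqref{eq:H} gives
\[
 H\geq\tfrac12|E|\big(\min\{d',\ell\}^2-r_E^2\big)\geq\tfrac5{18}|E|\min\{d',\ell\}^2.
\]
If $d'<3r_E/2$, the half-space meets $E^*$ in measure at most $|E|/2-c\,d\,r_E^{n-1}$. Thus $|(E-b)\setminus E^*|\geq c\,d\,r_E^{n-1}$. For a small $c_1=c_1(n)$, at least half of this set lies outside $B_{r_E+c_1d}$, and \eqref{eq:HZ} gives $H\geq c\,d^2r_E^n$. This proves the first bound.

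For the second, let $A:=b+Z_{\eta/2}(E,b)$, so that $|A|\leq2H/(\eta r_E)$ by \eqref{eq:HZ}. If $d\leq\eta/2$, then $z_E+Z_\eta(E,z_E)\subset A$ and we are done. Otherwise we use
\[
 E\triangle B_{r_E}(z_E)\subset A\cup\big\{\big||z-b|-r_E\big|<\eta/2\big\}\cup\big(B_{r_E}(b)\triangle B_{r_E}(z_E)\big).
\]
Since $\eta/2\leq\min\{d,r_E\}$, the last two sets have measure at most $Cr_E^{n-1}\min\{d,r_E\}$. By the first bound this is at most $CH/(\eta r_E)$.
\end{proof}

\section{Stability and periodic Gagliardo seminorms}\label{sec:main}

Write $\Omega_R=X_0\times Y_0$. Thus $(X_0,Y_0)=(\T,B_R)$ in the periodic case and $(X_0,Y_0)=(B_R,\T)$ in the cylindrical case. The idea is to select one section $E_{\bar\xi}$ whose Riesz deficit against the other sections is small on average, and to use its center for the whole function.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We will find $\eps_0=\eps_0(n,s,p,R)\leq1/(4n)$ such that, for $0<\eps\leq\eps_0$,
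\begin{equation}\label{eq:claim}
 [u]\leq1\ \text{ and }\ D(u)\leq\eps^{n+sp+2}\quad\Longrightarrow\quad d_{p,R}(u)\leq C\eps^s.
\end{equation}
To deduce \eqref{eq:main}, normalize $[u]^p=\eps_0^{n+sp+2}$ and take $\eps=\eps_0\,\delta(u)^{1/(n+sp+2)}$, or let $\eps\downarrow0$ if $\delta(u)=0$.

Assume the hypotheses of \eqref{eq:claim} and set $h:=\eps^{s-n/p}$, so that
\begin{equation}\label{eq:h}
 h^p\eps^n=\eps^{sp},\qquad D(u)\leq h^p\eps^{2n+2}.
\end{equation}
We call a function $f$ \emph{negligible} if
\[
 \int_{\Omega_R\setminus\NN_\eps}\min\{|f|,h\}^p\leq Ch^p\eps^n.
\]
A sum of boundedly many negligible functions is negligible. In Steps 1 to 3 we assume $u\geq0$ and find $a\in X$ such that $u_a-u^\star$ is negligible.

\step{1}{choice of the relevant levels}
If $p\geq2$, let $I:=(0,+\infty)$. If $p<2$, choose $0\leq t_-\leq t_+$ so that $\{u^\star>t_+\}$ and $\{u^\star<t_-\}$ each meet $\Omega_R$ in measure at most $\eps^n$, while $\{u^\star\geq t_+\}$ and $\{u^\star\leq t_-\}$ each meet it in measure at least $\eps^n$. Then let
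\[
 T:=t_+-t_-,\qquad I:=(t_--h,t_++h)\cap(0,+\infty).
\]
If $p<2\leq n$, then $sp<n$. The fractional Sobolev embedding \cite[Theorem 6.7]{DPV} shows that $u^\star$ minus its mean on $\Omega_R$ has norm at most $C$ in $L^{np/(n-sp)}(\Omega_R)$. By Chebyshev's inequality, $T\leq Ch$ in this case.

Let $\Xi$ be the set of $\xi\in I\times Y_0$ with $m(E_\xi)>0$, equipped with the measure $d\mu:=m(E_\xi)\,d\xi$. For $S\subset\Xi$ and $a\in X$ define
\[
 f_{S,a}(z,w):=\big|\{t:\ (t,w)\in S,\ z\in Z_\eps(E_{(t,w)},a)\}\big|,\qquad
 M(S,a):=\int_{\Omega_R}\min\{f_{S,a},h\}^p.
\]
In $\Omega_R$, outside a set of measure at most $2\eps^n$, we have
\begin{equation}\label{eq:pointwise}
 \min\{|u_a-u^\star|,h\}\leq\int_Idt\,\big|\chi_{\{u_a>t\}}-\chi_{\{u^\star>t\}}\big|\leq\omega_\eps+f_{\Xi,a}.
\end{equation}
By Lemma \ref{lem:shell}, $\omega_\eps$ is negligible. So it is enough to find $a$ with $M(\Xi,a)\leq Ch^p\eps^n$.

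Let $\RR$ stand for $\RR_{\cos}$ in the periodic case, and for the functional $\RR_{\psi_\ell}$ of Theorem \ref{thm:euclid} in the cylindrical case. Lemmas \ref{lem:kernel} and \ref{lem:identity} give
\begin{equation}\label{eq:lower}
 \int_\Xi d\bar\xi\int_\Xi d\xi\,|t-\tau|^{p-2}\,\RR(E_{\bar\xi},E_\xi)\leq C\,D(u).
\end{equation}

\step{2}{choice of the center if $p\geq2$, or $n\geq2$, or $T\leq h$}
For every measurable $A\subset I$ and every $\tau\in I$,
\[
 \min\{|A|,h\}^p\leq Ch\int_Adt\,|t-\tau|^{p-2}.
\]
Indeed, the integral is at least $c|A|^{p-1}$ if $p\geq2$. If $p<2$, it is at least $ch^{p-2}|A|$ because $|I|\leq Ch$. Applying this to the set that defines $f_{S,a}(z,w)$, we obtain
\begin{equation}\label{eq:M1}
 M(S,a)\leq Ch\int_Sd\xi\,|t-\tau|^{p-2}\,|Z_\eps(E_\xi,a)\cap X_0|\qquad\text{for all }\tau\in I.
\end{equation}
Moreover, $|Z_\eps(E_\xi,a)\cap X_0|\leq Cm(E_\xi)$, and so
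\begin{equation}\label{eq:M2}
 M(S,a)\leq h^{p-1}\int_{\Omega_R}f_{S,a}\leq Ch^{p-1}\mu(S).
\end{equation}

In the cylindrical case, split $\Xi=S_0\cup S_1\cup S_2$ according to whether $E_\xi$ belongs to $\GG$, $\BB_1$, or $\BB_2$. In the periodic case let $S_0:=\Xi$. For $i=1,2$ and any $a$, we combine \eqref{eq:lower}, Theorem \ref{thm:euclid}~$(i)$, \eqref{eq:M1}, and \eqref{eq:M2} to get
\[
 D(u)\geq c\int_{S_i}d\mu(\bar\xi)\int_{S_i}d\mu(\xi)\,|t-\tau|^{p-2}\geq\frac ch\,\mu(S_i)M(S_i,a)\geq\frac c{h^p}\,M(S_i,a)^2.
\]
By \eqref{eq:h}, $M(S_i,a)\leq Ch^p\eps^n$.

It remains to treat $S_0$. If $\mu(S_0)\leq h\eps^n$, then any $a$ will do, by \eqref{eq:M2}. Otherwise, note that $\mu(\{r_\xi\leq r\})$ is finite for every $r$, because $u^\star$ is locally integrable. Hence there is $\varrho<+\infty$ with
\[
 \mu(S_0\cap\{r_\xi<\varrho\})\leq h\eps^n\leq\mu(S_0\cap\{r_\xi\leq\varrho\}).
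\]
The set on the left is again handled by \eqref{eq:M2}. By \eqref{eq:lower}, the set on the right contains some $\bar\xi=(\tau,\bar w)$ with
\[
 \int_\Xi d\xi\,|t-\tau|^{p-2}\,\RR(E_{\bar\xi},E_\xi)\leq C\,m(E_{\bar\xi})\,\frac{D(u)}{h\eps^n}.
\]
Let $a$ be the center associated with $E_{\bar\xi}$ by Theorem \ref{thm:circle} or Theorem \ref{thm:euclid}~$(ii)$. These theorems apply to $F=E_\xi$ whenever $r_\xi\geq\varrho$. With \eqref{eq:M1} and \eqref{eq:h} they give
\[
 M(S_0\cap\{r_\xi\geq\varrho\},a)\leq\frac{Ch}{\eps^2}\cdot\frac{D(u)}{h\eps^n}\leq Ch^p\eps^n.
\]
Adding the contributions of all the pieces of $\Xi$, we obtain $M(\Xi,a)\leq Ch^p\eps^n$.

\step{3}{choice of the center if $p<2$, $n=1$, and $T>h$}
Now $m(E_t)\geq\eps$ for $t\in(t_-,t_+)$, so $\mu(\Xi)\geq\eps T$. Also $|t-\tau|^{p-2}\geq(3T)^{p-2}$ on $I\times I$. By \eqref{eq:lower} there is $\tau\in\Xi$ with
\[
 \int_\Xi dt\,\RR(E_\tau,E_t)\leq C\,m(E_\tau)\,\frac{D(u)}{\eps\,T^{p-1}}.
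\]
For the center $a$ of $E_\tau$, Theorem \ref{thm:circle} and \eqref{eq:h} give $\int_\T f_{\Xi,a}\leq C\eps^{-3}h^{1-p}D(u)\leq Ch\eps$. Hence $M(\Xi,a)\leq Ch^p\eps$.

\step{4}{functions that change sign}
For general $u$ we have $D(u)=D(|u|)+([u]^p-[|u|]^p)$, and both terms are nonnegative. By the previous steps, $|u_a|-u^\star$ is negligible for some $a$. Let $v_\pm$ be the positive and negative parts of $u_a$. For $\alpha,\beta\geq0$,
\[
 (\alpha+\beta)^p-|\alpha-\beta|^p\geq\min\{\alpha,\beta\}^p\geq h^{-p}\min\{\alpha,h\}^p\min\{\beta,h\}^p.
\]
Since $K(x-y)\geq c$ for $x,y\in\Omega_R$, it follows that
\[
 \int_{\Omega_R}\min\{v_+,h\}^p\int_{\Omega_R}\min\{v_-,h\}^p\leq Ch^pD(u)\leq C(h^p\eps^n)^2.
\]
Thus one of $v_\pm$ is negligible. For a suitable sign, $f:=u_a\pm u^\star$ is then negligible too.

\step{5}{from negligible functions to the $L^p$ norm}
Let $G:=\{x\in\Omega_R\setminus\NN_\eps:\,|f(x)|\leq h\}$. Since $f$ is negligible, $\int_G|f|^p\leq C\eps^{sp}$ and $|\Omega_R\setminus(\NN_\eps\cup G)|\leq C\eps^n$. A ball of $\Omega$ with center $x\in\Omega_R$ and radius $\rho\in[\eps,1]$ meets $\Omega_R$ in measure at least $c\rho^n$, and meets $\NN_\eps$ in measure at most $C\eps\rho^{n-1}$. If $\rho=C_1\eps$ with $C_1$ large, it therefore meets $G$ in measure at least $c\rho^n/2$. We fix $\eps_0\leq1/C_1$.

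Average the inequality $|f(x)|^p\leq2^p(|f(x)-f(y)|^p+|f(y)|^p)$ over the points $y\in G$ of this ball, and integrate in $x$. Since $[f]\leq2$, we get
\[
 \int_{\Omega_R}|f|^p\leq C\rho^{sp}[f]^p+C\int_G|f|^p\leq C\eps^{sp}.
\]
This proves \eqref{eq:claim}.

\step{6}{the global estimate}
Assume that $u^\star=0$ outside $\Omega_R$. In the periodic case $u$ vanishes there too, and there is nothing to prove. In the cylindrical case we repeat the proof with $2R$ in place of $R$, but integrate over $\Omega\setminus\NN_\eps$ in the definition of negligible functions and over $\Omega$ in that of $M$.

Since $r_\xi\leq R$, Theorem \ref{thm:euclid}~$(ii)$ and the bound $|Z_\eps(E_\xi,a)|\leq Cm(E_\xi)$ hold without intersecting with $X_0$. If $p<2$ then $t_-=0$, so \eqref{eq:pointwise} also holds outside $\Omega_{2R}$. Step 4 is only needed in $\Omega_{2R}$, because elsewhere $|u_a\pm u^\star|=||u_a|-u^\star|$. Step 5 applies verbatim on $\Omega$.

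\step{7}{optimality}
Let $\varphi(x):=(1-|x|/\eps)_+$, with $\eps$ small. If $n\geq2$, fix a unit vector $e$ in the direction of $X$ and a point $w_0\in Y$ with $|w_0|=1/2$. For $|d|\leq\eps$ put
\[
 U_d(z,w):=\varphi(z,w)+\varphi(z-de,w-w_0).
\]
If $n=1$, put instead $U_d(z):=1+\varphi(z)-\varphi(z-\pi-d)$. In both cases $U_d^\star=U_0$, and $[U_d]^p$ is comparable to $\eps^{n-sp}$.

By \eqref{eq:disjoint}, $[U_d]^p$ depends on $d$ only through the interaction of the two bumps. After a change of variables, this is an integral over a set of measure $C\eps^{2n}$ in which $d$ appears only in $K$, evaluated away from its singularity. Hence $d\mapsto[U_d]^p$ has second derivative bounded by $C\eps^{2n}$. It is also even, by the reflection $z\mapsto-z$. For $u:=U_\eps$ we conclude that
\begin{equation}\label{eq:example}
 D(u)\leq C\eps^{2n+2},\qquad\delta(u)\leq C\eps^{n+sp+2}.
\end{equation}
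Every translation leaves one of the two bumps of $u$ at distance at least $\eps/2$ from its position in $u^\star$. Thus $d_{p,R}(u)\geq c\,\eps^{n/p}\geq c\,\eps^s[u]$. Letting $\eps\downarrow0$ rules out any larger exponent.
\end{proof}

\begin{remark}\label{rem:local}
For $n\geq2$ and general admissible $u$, the norm in \eqref{eq:main} cannot be taken over $\Omega$. In the periodic case, fix $\eps$ in Step 7 and let $|w_0|\to+\infty$. The deficit tends to zero, while the distance stays the same. In the cylindrical case, take $u(x)=f(x'/L)$, where $0\leq f\in C_c^\infty(\R^{n-1})$ is not a translate of its rearrangement. Then the distance in $L^p(\Omega)$ divided by $[u]$ is a positive multiple of $L^s$.
\end{remark}

\begin{remark}
Let $p\leq q<+\infty$ satisfy $s_q:=s-n/p+n/q>0$. The Gagliardo-Nirenberg inequality $\|f\|_{L^q}\leq C\|f\|_{L^p}^{s_q/s}\|f\|_{W^{s,p}}^{1-s_q/s}$ on $\Omega_R$ turns \eqref{eq:main} into an estimate for $d_{q,R}(u)$ with exponent $s_q/(n+sp+2)$. The functions of Step 7 show that this exponent is optimal as well. For $q<p$ an estimate follows from H\"older's inequality, but we do not claim that it is optimal.
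\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:p1}]
We have $|u(x)-u(y)|=\int_0^{+\infty}dt\,|u^t(x)-u^t(y)|$ and $(u^t)^\star=\chi_{\{u^\star>t\}}$. Therefore
\begin{equation}\label{eq:coarea}
 [u]=\int_0^{+\infty}dt\,[u^t],\qquad D(u)=\int_0^{+\infty}dt\,D(u^t).
\end{equation}
For $n=1$, \eqref{eq:p1} now follows from Lemma \ref{lem:linear}.

Let $[\,\cdot\,]_2$ and $D_2$ be the seminorm and the deficit with parameters $(s/2,2)$, which have the same kernel as $(s,1)$. If $v$ takes values in $\{-1,0,1\}$, then
\[
 [v]_2^2\leq2[v],\qquad D_2(|v|)=D(|v|),\qquad[v]_2^2-[|v|]_2^2=2\big([v]-[|v|]\big).
\]
In particular, $D_2(v)\leq2D(v)$. Since $v_a\pm v^\star$ is integer valued, Theorem \ref{thm:main} gives, for $n\geq2$,
\[
 d_{1,R}(v)\leq d_{2,R}(v)^2\leq C\,[v]^{1-\theta}D(v)^\theta.
\]
Take $v=u^t$, integrate in $t$, and use H\"older's inequality and \eqref{eq:coarea}. This proves \eqref{eq:p1}.

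For optimality when $n\geq2$, the function in Step 7 above satisfies \eqref{eq:example} also for $p=1$, and $d_{1,R}(u^t)\geq c\,\eps^n$ for all $t\in(0,1/2)$. When $n=1$, take $u=\chi_{(-2,2)}+\lambda\chi_{\{1<|z|<2\}}$ with $\lambda\downarrow0$. Both $D(u)$ and the left hand side of \eqref{eq:p1} are positive multiples of $\lambda$, while $[u]$ has a positive limit.

Finally, if $D(u)=0$, then $D_2(u^t)=0$ for a.e.\ $t$. By the cases of equality for $p=2$ in \cite{CM}, recalled in the introduction, $u^t$ is a translate of $\pm\chi_{\{u^\star>t\}}$ for a.e.\ $t$. Letting $t\downarrow0$ shows that $u$ does not change sign. The converse is immediate from \eqref{eq:coarea}.
\end{proof}

\section{Stability and Gagliardo seminorms in the whole space}\label{sec:schwarz}

Here the sets $E_t=\{u>t\}$ are nested. This lets us exploit the singularity of the kernel through Lemma \ref{lem:median}. All norms in this section are taken over $\R^n$.

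\begin{proof}[Proof of Theorem \ref{thm:schwarz}]
By scaling and homogeneity, it suffices to show that the distance is at most $C\eps^s$ whenever
\begin{equation}\label{eq:hyp}
 |\{u\neq0\}|\leq|B_1|,\qquad[u]\leq1,\qquad D(u)\leq\eps^\gamma,\qquad0<\eps\leq1.
\end{equation}
With $h:=\eps^{s-n/p}$ as before, the definition of $\gamma$ reads
\begin{equation}\label{eq:gamma}
 \eps^\gamma=h^{p-1}\eps^n\cdot\eps^{s+\sigma(2-1/p)}.
\end{equation}
In Steps 1 to 4 we assume that $u\geq0$. Write $r_t:=r_{E_t}\leq1$, and let $T:=\inf\{t>0:\,r_t\leq\eps\}$. The function $(u-T)_+$ vanishes on at least half of every ball of radius $2\eps$, so
\begin{equation}\label{eq:top}
 \|(u-T)_+\|_{L^p}\leq C\eps^s[u]\leq C\eps^s.
\end{equation}
For $0<t<T$ we have $r_t>\eps$, and we set
\[
 z_t:=z_{E_t},\qquad\eta_t:=\frac{\eps^\sigma r_t^{1-\sigma}}{8n}\leq\frac{r_t}8,\qquad W_t:=z_t+Z_{\eta_t}(E_t,z_t).
\]
For $j\geq0$, let $I_j$ be the interval of those $t\in(0,T)$ with $2^{-j-1}<r_t\leq2^{-j}$, and let $T_j:=|I_j|$.

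\step{1}{the superlevel sets are close to balls}
Let $f_j:=\int_{I_j}dt\,\chi_{W_t}\leq T_j$. For $t\in I_j$ we have $\int_{I_j}d\tau\,|t-\tau|^{p-2}\geq c\,T_j^{p-1}$. Restrict the integral in Lemma \ref{lem:identity} to $I_j\times I_j$ and use the second term in Lemma \ref{lem:median}. This gives
\[
 D(u)\geq c\,2^{j(sp+\sigma)}\eps^\sigma\,T_j^{p-1}\int_{\R^n}f_j\geq c\,2^{jsp}\eps^\sigma\|f_j\|_{L^p}^p.
\]
Since $\gamma-\sigma\geq sp$, summing over $j$ yields
\begin{equation}\label{eq:S1}
 \Big\|\int_0^Tdt\,\chi_{W_t}\Big\|_{L^p}\leq C\eps^s.
\end{equation}

\step{2}{thin shells}
We claim that $\omega(x):=|\{t\in(0,T):\,||x|-r_t|<2\eta_t\}|$ satisfies
\begin{equation}\label{eq:S2}
 \|\omega\|_{L^p}\leq C\eps^s.
\end{equation}
If $\sigma=1$, this is Lemma \ref{lem:shell} with $\eta=\eps/(4n)$, because $\omega=0$ on $\NN_\eta=B_{\eps/2}$.

Let $\sigma=sp<1$. If $2^{-j-2}<|x|<2^{-j-1}$ and $2^{-j}<|y|<2^{1-j}$, then $u^\star(x)-u^\star(y)\geq T_j$. Hence
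\begin{equation}\label{eq:dyadic}
 \sum_{j\geq0}T_j^p\,2^{-j(n-sp)}\leq C[u^\star]^p\leq C.
\end{equation}
The part of $\omega$ coming from $I_j$ is bounded by $T_j$, has integral at most $CT_j\eps^{sp}2^{-j(n-sp)}$, and is supported in $\{2^{-j-2}<|x|<2^{1-j}\}$. These annuli have bounded overlap, so \eqref{eq:dyadic} implies \eqref{eq:S2}. Since $T_j=0$ unless $2^{-j}>\eps$, \eqref{eq:dyadic} also shows that $T\leq Ch$ when $\sigma<1$.

\step{3}{choice of the center}
We will find $t_0\in[0,T]$ and $a\in\R^n$ such that, with $d_t:=\min\{|z_t-a|,r_t\}$,
\begin{equation}\label{eq:S3}
 \|(u-t_0)_+\|_{L^p}\leq C\eps^s,\qquad\int_0^{t_0}dt\,r_t^{-2(1-\sigma)}d_t^2\leq\frac{C\,D(u)}{h^{p-1}\eps^n}.
\end{equation}

Suppose first that $p<2$, $\sigma=1$, and $T>h$. Lemmas \ref{lem:identity} and \ref{lem:median} give
\[
 D(u)\geq c\,T^{p-2}\eps^n\int_0^Td\tau\int_0^Tdt\,\min\{|z_t-z_\tau|,r_t\}^2.
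\]
So \eqref{eq:S3} holds with $t_0=T$ and $a=z_\tau$ for a suitable $\tau$.

In all other cases, $p\geq2$ or $T\leq Ch$. Let $v:=\min\{u,T\}$. If $\|v\|_{L^p}\leq\eps^s$, take $t_0=0$ and any $a$. Otherwise choose $t_0\in(0,T)$ with
\[
 \|(v-t_0)_+\|_{L^p}^p=p\int_{t_0}^Td\tau\,(\tau-t_0)^{p-1}|E_\tau|=h^p\eps^n.
\]
In both cases the first part of \eqref{eq:S3} follows from \eqref{eq:top}. In the second case $T-t_0\leq Ch$, because $|E_\tau|\geq|B_\eps|$. For $t<t_0<\tau<T$ we therefore have $|t-\tau|^{p-2}\geq c\,(\tau-t_0)^{p-1}/h$; when $p<2$ this uses $T\leq Ch$. Lemmas \ref{lem:identity} and \ref{lem:median} now give
\[
 D(u)\geq\frac ch\int_{t_0}^Td\tau\,(\tau-t_0)^{p-1}|E_\tau|\int_0^{t_0}dt\,r_t^{-sp-2}\min\{|z_t-z_\tau|,r_t\}^2.
\]
Since $r_t\leq1$, \eqref{eq:S3} again holds with $a=z_\tau$ for a suitable $\tau$.

\step{4}{conclusion for nonnegative functions}
We have $E_t\triangle B_{r_t}(a)\subset W_t\cup A_t$, where
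\[
 A_t:=\big\{\big||x-z_t|-r_t\big|<\eta_t\big\}\cup\big(B_{r_t}(z_t)\triangle B_{r_t}(a)\big).
\]
If $d_t<\eta_t$, then $A_t\subset\{||x-a|-r_t|<2\eta_t\}$. If $d_t\geq\eta_t$, then
\[
 |A_t|^{1/p}\leq C(r_t^{n-1}d_t)^{1/p}\leq C\eta_t^{1/p-2}d_t^2\leq C\eps^{-\sigma(2-1/p)}\,r_t^{-2(1-\sigma)}d_t^2.
\]
By the layer cake formula and Minkowski's inequality,
\begin{align*}
 \|u_a-u^\star\|_{L^p}\leq{}&2\|(u-t_0)_+\|_{L^p}+\Big\|\int_0^Tdt\,\chi_{W_t}\Big\|_{L^p}+\|\omega\|_{L^p}\\
 &+C\eps^{-\sigma(2-1/p)}\int_0^{t_0}dt\,r_t^{-2(1-\sigma)}d_t^2.
\end{align*}
Each term is at most $C\eps^s$, by \eqref{eq:S1}, \eqref{eq:S2}, \eqref{eq:S3}, and \eqref{eq:gamma}.

\step{5}{functions that change sign}
If $u$ satisfies \eqref{eq:hyp}, so does $|u|$. It therefore suffices to show that $\min_\pm\|u_\pm\|_{L^p}\leq C\eps^s$. Consider $\tilde u:=(u_+)^\star+(u_-)^\star(\cdot-4e_1)\geq0$. Then $\tilde u^\star=u^\star$, and by \eqref{eq:disjoint}
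\[
 [\tilde u]^p\leq[(u_+)^\star]^p+[(u_-)^\star]^p\leq[u_+]^p+[u_-]^p\leq[u]^p.
\]
So $\tilde u$ satisfies \eqref{eq:hyp}, and Step 4 gives $\|\tilde u_a-u^\star\|_{L^p}\leq C\eps^s$ for some $a$. But $u^\star$ vanishes outside $B_1$, and $B_1$ misses one of the two pieces of $\tilde u_a$. The claim follows.

\step{6}{optimality}
Let $\eps$ be small and $\lambda:=\eps^{s-\sigma/p}\leq h$. Let $f$ be the radial function that equals $\lambda$ in $B_1$, vanishes outside $B_{1+\eps}$, and is affine in $|x|$ in between. Let $g(x):=h(1-|x|/\eps)_+$. For $|d|\leq\eps^\sigma$ put $U_d:=f+g(\cdot-de_1)$, so that $U_d^\star=U_0$. We have
\[
 [U_d]^p=[f]^p+[g]^p+2\int_{B_\eps}dx\int_{\R^n\setminus B_1}dy\,\frac{\Theta(g(x),\lambda-f(y))}{|x+de_1-y|^{n+sp}},
\]
where $\Theta(\alpha,\beta):=(\alpha+\beta)^p-\alpha^p-\beta^p$ lies in $[0,Ch^{p-1}\lambda]$. The last term is even in $d$, and both it and its second derivative are bounded by $Ch^{p-1}\lambda\eps^n$. Taking $d=\eps^\sigma$ and $u:=U_d$, we obtain
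\[
 D(u)\leq Ch^{p-1}\lambda\,\eps^{n+2\sigma}=C\eps^\gamma.
\]
The seminorm $[g]$ is a positive constant. Also $\|f(\cdot+y)-f\|_{L^p}^p\leq C\lambda^p\min\{|y|^p\eps^{1-p},|y|,1\}$, which gives $[f]^p\leq C$ if $sp\neq1$ and $[f]^p\leq C\log(1/\eps)$ if $sp=1$. In all cases $c\leq[u]^p\leq C\log(1/\eps)$.

Composing with the $1$-Lipschitz maps $\min\{\cdot,\lambda\}$ and $(\cdot-\lambda)_+$, we see that
\[
 \|u_a-u^\star\|_{L^p}\geq\max\big\{\|f_a-f\|_{L^p},\ \|g_{a-de_1}-g\|_{L^p}\big\}.
\]
Recall that $d\geq\eps$. If $|a|\geq d/2$, the first norm is at least $c\lambda d^{1/p}=c\,\eps^s$. Otherwise $|a-de_1|\geq\eps/2$, and the second norm is at least $ch\eps^{n/p}=c\,\eps^s$. Finally, $\|u_a+u^\star\|_{L^p}\geq\|g\|_{L^p}=c\,\eps^s$. Thus the distance is at least $c\,\eps^s$ while $\delta(u)\leq C\eps^\gamma$. Letting $\eps\downarrow0$ rules out any exponent larger than $s/\gamma$.
\end{proof}

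\end{document}
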